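\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}

\title[The $p$-rank strata of unramified double covers]{The $p$-rank strata of unramified double covers have the expected dimension in every odd characteristic}
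\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cR_g^{(f,f')}$ be the moduli space of unramified double covers $\pi:Y\to X$ in characteristic $p$ for which $X$ is smooth of genus $g$ and $p$-rank $f$ and the Prym variety has $p$-rank $f'$. For every odd prime $p$, every $g\geq 2$ and every pair $(f,f')$, we prove that all irreducible components of $\cR_g^{(f,f')}$ have dimension $g-2+f+f'$. The strata are non-empty apart from two known exceptions with $p=3$ and $g=2$. The key step is a generalization of the theorem of Diaz, valid in every characteristic other than $2$: if the stable limits of the curves $Y$ in a family of such covers have toric rank at most $\rho$, then the family has at most $g-2+\rho$ moduli.

\medskip
\noindent
Keywords: curve, Prym variety, $p$-rank, moduli space, toric rank, complete subvariety\\
MSC: primary 11G20, 14H10, 14H40; secondary 14G17, 14H30
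\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of odd characteristic $p$. An abelian variety $A$ over $k$ has \emph{$p$-rank} $f$ if $A[p](k)$ has order $p^f$, and a smooth curve has $p$-rank $f$ if its Jacobian does. A connected unramified double cover
\[\pi:Y\longrightarrow X\]
of a smooth curve of genus $g\geq 2$ has two such invariants. One is the $p$-rank $f$ of $X$. The other is the $p$-rank $f'$ of the Prym variety $P_\pi$, which has dimension $g-1$.

These invariants divide the moduli space $\cR_g$ of the covers into locally closed strata $\cR_g^{(f,f')}$, for $0\leq f\leq g$ and $0\leq f'\leq g-1$. By purity, no component of $\cR_g^{(f,f')}$ has dimension less than $g-2+f+f'$ \cite[Proposition 5.2]{OP}. We call this number the \emph{expected dimension}.

\begin{question}\label{Qmain}
Does every irreducible component of $\cR_g^{(f,f')}$ have the expected dimension? For which $p,g,f,f'$ is the stratum non-empty?
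\end{question}

The second part is \cite[Question 1.1]{CEG}. Earlier work gives the following partial answers.
\begin{itemize}
\item[-] For $g=2$, the strata are non-empty unless $p=3$, $f\leq 1$ and $f'=0$, and these two strata are empty; see \cite[Theorem 6.1, Example 7.1]{FvdG} and \cite[Proposition 6.1]{OP}.
\item[-] Faber and van der Geer proved that $\cR_3^{(0,0)}$ is pure of dimension $1$, that every \emph{complete} component of $\cR_g^{(0,0)}$ has dimension $g-2$, and that $\cR_g^{(0,0)}$ is non-empty for $p\geq 5$ and $g\leq 5$ \cite[Section 4]{FvdG}.
\item[-] Ozman and Pries answered both parts for $f'=g-1$, and for $f'=g-2$ under the assumption $f\geq 2$ when $p=3$. For $p\geq 5$ and $f'\geq g/2-1$, they found one component of the expected dimension \cite[Theorems 1.1 and 7.1, Corollary 7.3]{OP}.
\item[-] Celik, Elias, G\"une\c{s}, Newton, Ozman, Pries and Thomas found one component of the expected dimension when $3\leq p\leq 19$, $g=3r+2s$, $f\geq 2r$ and $f'\geq r+s-1$, assuming $f\geq 2r+2s$ if $p=3$ \cite[Corollaries 1.2 and 1.3]{CEG}.
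\end{itemize}
In related work, Booher and Pries construct supersingular covers with $g=3$ for $p\equiv 3\bmod 4$ \cite{BP}, and the $p$-rank strata of double covers of an elliptic curve are studied in \cite{CDG}.

This paper answers Question \ref{Qmain} completely.

\begin{theorem}\label{Tmain}
Let $p$ be an odd prime, $g\geq 2$, $0\leq f\leq g$ and $0\leq f'\leq g-1$.
\begin{enumerate}
\item Every irreducible component of $\cR_g^{(f,f')}$ has dimension $g-2+f+f'$.
\item The closure of $\cR_g^{(f,f')}$ in $\cR_g$ is the union of the strata $\cR_g^{(f_1,f_1')}$ with $f_1\leq f$ and $f_1'\leq f'$.
\item The stratum $\cR_g^{(f,f')}$ is empty if and only if $p=3$, $g=2$, $f\leq 1$ and $f'=0$.
\end{enumerate}
\end{theorem}

The main point is part (1). Once it is known, part (3) follows from an inductive argument of Oort \cite[Proposition 4.3]{FvdG}, which requires exactly this dimension statement.

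The dimensions of the $p$-rank strata of $\cM_g$ are found by intersecting with the boundary and using induction on $g$ \cite[Theorem 2.3]{FvdG}. For double covers the boundary is too large for that method. For example, there are $(2g-4)$-dimensional families of covers of singular curves with $f=f'=0$ \cite[Section 4]{FvdG}. We deduce part (1) instead from a statement that does not involve the $p$-rank. For an irreducible subvariety $Z\subset\cR_g$, consider the closure in $\overline{\cM}_{2g-1}$ of the set of curves $Y$ occurring in $Z$. Let $\rho(Z)$ be the largest toric rank of a curve in this closure.

\begin{theorem}\label{Ttoric}
Let $g\geq 2$. Over any algebraically closed field of characteristic different from $2$, every irreducible subvariety $Z\subset\cR_g$ satisfies
\[\dim Z\leq g-2+\rho(Z).\]
\end{theorem}

For complete $Z$, this is the bound $g-2$ of Diaz \cite{Diaz} and Looijenga \cite{Lo}. In odd characteristic and for $g\geq 3$, equality occurs for every value $0,\dots,2g-1$ of $\rho$ (Remark \ref{Rsharp}).

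Like the proofs of Diaz and Looijenga, the proof uses functions on $X$ with prescribed ramification over $0$ and $\infty$. Over $\Fpbar$, any two distinct points $x_1,x_2\in X$ support the divisor of a non-constant function $F$. This function persists over a family $W$ of dimension at least $\dim Z-(g-2)$. From the residues of $F^{\pm n}\xi$, for Prym differentials $\xi$, we build a non-zero section of a \emph{negative} power of the Hodge line bundle, which is regular wherever $Y$ has compact type. Thus the compact type locus of a compactification of $W$ carries $\dim W$ independent regular functions. We show that this forces $Y$ to degenerate to a curve of toric rank at least $\dim W$.

\subsection{Outline of the paper}\

Section 2: Notation and the results quoted from the literature.

Section 3: A lower bound for the toric rank in a family whose base has many regular functions.

Section 4: The choice of $F$, and the non-vanishing and integrality of the residues.

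Section 5: The proofs of Theorems \ref{Ttoric} and \ref{Tmain}.

\section{Background}

\subsection{Notation}
Varieties are irreducible, and \emph{component} means irreducible component. We write $\cM_g$, $\overline{\cM}_g$ and $\cA_g$ for the moduli stacks of smooth curves, stable curves and principally polarized abelian varieties. The stack $\cR_g$ is finite and \'etale over $\cM_g$. Strata carry their reduced structure.

\subsection{The toric rank and the $p$-rank}\label{Sprank}
The \emph{toric rank} $t(C)$ of a nodal curve $C$ is the first Betti number of its dual graph. The curve has \emph{compact type} if $t(C)=0$. The $p$-rank of $C$ is $t(C)$ plus the $p$-ranks of the components of its normalization. Under specialization, the toric rank can only go up and the $p$-rank can only go down; see \cite[Section 2]{FvdG}. The locus of $p$-rank at most $f$ in $\cA_g$ is closed and pure of codimension $g-f$ \cite[Theorem 7]{Ko}.

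\subsection{Prym differentials and Hodge bundles}
Let $\sigma$ be the involution of an unramified double cover $Y\to X$. A \emph{Prym differential} is a regular differential $\xi$ on $Y$ with $\sigma^*\xi=-\xi$. These form a vector space of dimension $g-1$.

Consider a family $\cY\to\cX\to S$ of connected unramified double covers of stable curves of genus $g$ and compact type. The Hodge bundle of $\cY$ splits under $\sigma$ as $\mathbb{E}\oplus\mathbb{E}'$, where $\mathbb{E}$ is the Hodge bundle of $\cX$ and $\mathbb{E}'$ is the bundle of Prym differentials. Put $\lambda=\det\mathbb{E}$ and $\lambda'=\det\mathbb{E}'$. The bundle $\lambda$ is the pullback of an ample line bundle on $\cA_g$ \cite[Chapter V, Section 2]{FC}.

\begin{proposition}[{Faber and van der Geer \cite[Corollary 3.2]{FvdG}}]\label{Plambda}
There is an integer $e>0$ such that $\lambda^{e}\simeq(\lambda')^{e}$.
\end{proposition}

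\subsection{Divisors and permutation groups}
Recall that the sum of a big and a pseudo-effective $\mathbb{R}$-divisor is big. The next statement follows from the duality between pseudo-effective divisors and movable curves, proved in \cite{BDPP} and extended to all characteristics in \cite[Theorem 2.22]{FL}.

\begin{theorem}\label{TBDPP}
An $\mathbb{R}$-divisor on a smooth projective variety is pseudo-effective if it has non-negative degree on every irreducible curve not contained in some fixed proper closed subset.
\end{theorem}

We also use a classical theorem of Jordan; see \cite[Theorems 3.3A and 3.3D]{DM}.

\begin{theorem}\label{TJordan}
For each $m$ there is a constant $J(m)$ with the following property. If $N>J(m)$ and a primitive subgroup of $S_N$ has a non-trivial element moving at most $m$ letters, then the subgroup contains $A_N$.
\end{theorem}

\section{Regular functions on the base of a degenerating family}

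In this section, we show that a family of curves must degenerate deeply if the locus of minimal toric rank has many regular functions. As in Koecher's principle for modular forms, the underlying reason is the negativity of the normal bundle of the boundary. Here a \emph{family of curves} means a finite disjoint union of families of stable pointed curves, and $t(s)$ denotes the toric rank of the fiber over $s$.

\subsection{Quadratic forms along the boundary}\label{Sforms}
Let $S$ be a smooth projective variety. Let $\cC\to S$ be a family of curves which is smooth outside a strict normal crossings divisor $E_1+\dots+E_n$.

Let $s$ be a geometric point of $S$ and let $\Gamma_s$ be the dual graph of $\cC_s$. At a node $e$ of $\cC_s$, the family has an \'etale local equation
\[xy=\prod_{j:\ s\in E_j} z_j^{\ell_j(e)},\]
where $z_j$ is a local equation of $E_j$ and $\ell_j(e)\geq 0$. Orient the edges of $\Gamma_s$ and define
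\[Q_{j,s}(\gamma)=\sum_e \ell_j(e)\gamma_e^2\qquad\text{for }\gamma=(\gamma_e)\in H_1(\Gamma_s,\mathbb{R}).\]

Let $\Gamma_j$ be the dual graph over the geometric generic point of $E_j$, and let $r_j$ be its first Betti number. At that point, the formula above gives a positive definite form $Q_j$ on the lattice $H_1(\Gamma_j,\mathbb{Z})$. If $r_j>0$, put
\[d_j=(\det Q_j)^{1/r_j}.\]
For $s\in E_j$, the graph $\Gamma_j$ is obtained from $\Gamma_s$ by contracting the edges with $\ell_j(e)=0$. A contraction induces a surjection on $H_1(-,\mathbb{Z})$, and $Q_{j,s}$ is the pullback of $Q_j$.

\begin{lemma}\label{Lnormal}
Suppose that $\dim S\geq 2$. Let $E=E_i$ have $r_i=r>0$, and put
\[M=\sum_{j:\ r_j=r}d_jE_j.\]
Let $D_E\subset E$ be the sum of those components of the divisors $E\cap E_j$, $j\neq i$, whose generic toric rank exceeds $r$. Then $cD_E-M|_E$ is pseudo-effective for some $c>0$.
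\end{lemma}

\begin{proof}
For $j\neq i$, let $G_j$ be the sum of the components of $E\cap E_j$ not contained in $D_E$. Put
\[L=d_iE|_E+\sum_{j\neq i,\ r_j=r}d_jG_j.\]
Then $M|_E-L$ is represented by a divisor supported on $D_E$. By Theorem \ref{TBDPP}, it suffices to prove that $L\cdot B\leq 0$ for each morphism from a smooth projective connected curve $B$ to $E$ whose image lies in no $E_j$ with $j\neq i$.

After replacing $B$ by a finite cover, we may assume that the components, the nodes and the branches at the nodes of the generic fiber of $\cC_B$ are rational. The dual graph of this fiber is $\Gamma_i$. Normalizing $\cC_B$ along these nodes gives a family $\cC'\to B$ with smooth generic fiber. It has pairwise disjoint sections $e^+,e^-$ in its smooth locus, corresponding to the head and the tail of each edge $e$ of $\Gamma_i$.

For $b\in B$ and $j\neq i$, let $m_{j,b}$ be the multiplicity at $b$ of the pullback of $E_j$. For each edge $e$ of $\Gamma_b$, put
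\[\mu_b(e)=\sum_{j\neq i}m_{j,b}\,\ell_j(e).\]
The edges of $\Gamma_b$ with $\ell_i(e)>0$ are the edges of $\Gamma_i$. Call the others \emph{new}. The new edges are the nodes of $\cC'_b$, and such a node has thickness $\mu_b(e)$ in the surface $\cC'$.

The branch of the boundary of moduli space defined by a node has normal bundle equal to the tensor product of the two tangent lines at the node \cite[Chapter XIII, Section 3]{ACG}. This branch pulls back locally on $S$ to $\sum_j\ell_j(e)E_j$. Hence each edge $e$ of $\Gamma_i$ satisfies
\begin{equation}\label{Enormal}
(e^+)^2+(e^-)^2=\ell_i(e)\,(E\cdot B)+\sum_{b\in B}\mu_b(e).
\end{equation}

Let $\gamma\in H_1(\Gamma_i,\mathbb{R})$. The divisor $A=\sum_e\gamma_e(e^+-e^-)$ has degree $0$ on each component of the generic fiber of $\cC'$. So there is a vertical $\mathbb{R}$-divisor $V=\sum_v\varphi(v)C_v$ such that $A+V$ has degree $0$ on every component $C_v$ of every fiber. Extend $\gamma$ to a $1$-chain $\gamma^b$ on $\Gamma_b$ by setting
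\[\gamma^b_e=\frac{\varphi(\text{tail of }e)-\varphi(\text{head of }e)}{\mu_b(e)}\qquad\text{for each new edge }e.\]
A node of thickness $\mu$ contributes $1/\mu$ to the intersection number of two distinct components through it. Therefore the equations $(A+V)\cdot C_v=0$ say that $\gamma^b$ is a cycle, and
\[-V^2=\sum_b\ \sum_{e\text{ new}}\mu_b(e)(\gamma^b_e)^2.\]
The Hodge index theorem, applied on each connected component of $\cC'$, gives $0\geq(A+V)^2=A^2-V^2$. By \eqref{Enormal}, this reads
\begin{equation}\label{EHodge}
0\geq Q_i(\gamma)\,(E\cdot B)+\sum_{b\in B}\sum_{j\neq i}m_{j,b}\,Q_{j,b}(\gamma^b).
\end{equation}

All terms of the double sum are non-negative. We keep only those for which $r_j=r$ and $b$ maps to $G_j$. For such a term, let $\Gamma'$ be the dual graph over the generic point of the component of $G_j$ through the image of $b$. It is obtained from $\Gamma_b$ by contracting the edges with $\ell_i(e)=\ell_j(e)=0$. The surjections
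\[H_1(\Gamma_i,\mathbb{Z})\longleftarrow H_1(\Gamma',\mathbb{Z})\longrightarrow H_1(\Gamma_j,\mathbb{Z})\]
are isomorphisms, since all three lattices have rank $r$. Thus $\gamma\mapsto Q_{j,b}(\gamma^b)$ is a positive definite form of determinant $d_j^r$ on $H_1(\Gamma_i,\mathbb{Z})$. By the inequality of arithmetic and geometric means, its trace with respect to $Q_i$ is at least $rd_j/d_i$. Summing \eqref{EHodge} over a $Q_i$-orthonormal basis now gives $0\geq (r/d_i)\,L\cdot B$.
\end{proof}

\subsection{A lower bound for the toric rank}

\begin{proposition}\label{Pdeep}
Let $\cC\to S$ be a family of curves over a projective variety of dimension $m$. Let $t_0$ be the generic toric rank and let $S^0$ be the open set where $t=t_0$. If $\cO(S^0)$ contains $m$ algebraically independent elements, then $t(s)\geq t_0+m$ for some $s\in S$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being clear. Let $m\geq 1$.

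We may replace $S$ by an alteration. So we may assume that $S$ is normal and that the components, nodes and branches of the generic fiber are rational. Since clutching morphisms are finite, $\cC$ is then obtained by gluing pairs of sections in a family with smooth generic fiber. Passing to that family lowers the toric rank of every fiber by $t_0$. Thus we may assume that the generic fiber is smooth and $t_0=0$. By de Jong's theorem \cite[Theorem 4.1]{dJ}, we may further assume that we are in the situation of Section \ref{Sforms}.

The ring $R=\cO(S^0)$ is integrally closed in $k(S)$ and has transcendence degree $m$, so its fraction field is $k(S)$. Its elements have poles only along divisors $E_j$ with $r_j>0$. Let $r\geq 1$ be the least $r_j$ such that some element of $R$ has a pole along $E_j$. The existence of such a divisor settles the case $m=1$, so suppose that $m\geq 2$. Put
\[M=\sum_{r_j=r}d_jE_j,\qquad P=\sum_{r_j>r}E_j.\]

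\smallskip
\noindent\textbf{Claim:} There are a component $E$ of $M$ and numbers $\alpha,\beta>0$ such that $(\alpha M+\beta P)|_E$ is big.

\smallskip
\noindent\textbf{Proof of claim:}
For $u\in R\setminus\{0\}$ and $r_j=r$, put $w_j(u)=-\ord_{E_j}(u)/d_j$. Also put $w_0(u)=0$. Let $w(u)$ be the maximum of all these numbers. Among the sets $I$ of indices such that $0\in I$ and $w=\max_{j\in I}w_j$ on $R\setminus\{0\}$, choose a minimal one. Since $w$ is not identically zero, $I$ contains some $i\neq 0$. By minimality, there is a non-zero $h\in R$ with $w_i(h)>w_j(h)$ for all $j\in I\setminus\{i\}$. Let $E=E_i$.

Choose $u_0,\dots,u_{m-1}\in R$, all of the same order along $E$, such that the ratios $u_l/u_0$ with $l\geq 1$ restrict to a transcendence basis of $k(E)$. This is possible since $R$ has fraction field $k(S)$. Multiply all of them by the same large power of $h$. Then $w(u_l)=w_i(u_l)$ is a positive number $\alpha$ independent of $l$. No $u_l$ has a pole along a divisor $E_j$ with $r_j<r$. Hence, for a large integer $\beta$, the divisors
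\[\operatorname{div}(u_l)+\lfloor\alpha M\rfloor+\beta P\]
are effective and do not contain $E$. Their restrictions define a generically finite rational map on $E$, so $(\lfloor\alpha M\rfloor+\beta P)|_E$ is big. The effective divisor $\alpha M-\lfloor\alpha M\rfloor$ does not contain $E$, because $\alpha d_i$ is an integer. The claim follows.

\smallskip
The divisor $P|_E$ is supported on $D_E$. By the claim and Lemma \ref{Lnormal}, $D_E$ is big. So there are $m-1$ algebraically independent regular functions on $E\setminus D_E$, and this open set contains the locus in $E$ where $t=r$. By induction, some point of $E$ has toric rank at least $r+m-1\geq m$.
\end{proof}

\section{Residues of Prym differentials}

In this section, we study the linear forms on Prym differentials given by residues against the powers of a function on $X$. We show that they span the dual space when the function is chosen well, and that they are integral along degenerations of compact type. In Sections \ref{Schoice} and \ref{Sspan}, the ground field is $k=\Fpbar$ and $X$ is a smooth curve of genus $g\geq 2$.

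\subsection{A function with one zero and one pole}\label{Schoice}

\begin{lemma}\label{Lchoice}
Given $N_0\geq 1$, there are distinct points $x_1,x_2\in X$, an integer $N>N_0$ and a function $F\in k(X)$ with divisor $N(x_1-x_2)$ such that:
\begin{enumerate}
\item the extension $k(X)/k(F)$ is separable and has no proper intermediate field;
\item the differential $dF/F$ does not have a zero at $x_1$ or at $x_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\dagger$ be the Rosati involution. The form $\Tr(\alpha\alpha^\dagger)$ is positive definite on the lattice $\End(\Jac X)$ \cite[Section 21]{Mu}. So there are finitely many pairs $(n,\alpha)$ with
\[2\leq n\leq g,\qquad \alpha\in\End(\Jac X),\qquad \alpha\neq n,\qquad \Tr(\alpha\alpha^\dagger)\leq 2g^3.\]
There are also finitely many regular differentials of the form $du/u$, since they correspond to the points of $\Jac(X)[p](k)$ \cite[Proposition 10]{Se}.

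Choose $(x_1,x_2)$ so that $x_1-x_2$ lies in none of the subgroups $\ker(\alpha-n)$ and is not killed by a positive integer at most $N_0$. Require also that neither point is a zero of a non-zero regular differential of the form $du/u$. Since differences of points generate $\Jac(X)$, these conditions exclude only a proper closed subset of $X\times X$.

As $k=\Fpbar$, the class of $x_1-x_2$ has finite order $N>N_0$. Let $F$ have divisor $N(x_1-x_2)$. By the minimality of $N$, the function $F$ is not a $p$th power, so $k(X)/k(F)$ is separable. If $p\nmid N$, then $dF/F$ has poles at $x_1$ and $x_2$. If $p\mid N$, then it is regular and non-zero. In both cases (2) holds.

Suppose that $F$ factors through a map $u:X\to X'$ of degree $n$ with $1<n<N$. Then $u$ is totally ramified at $x_1$ and $x_2$, so $\alpha=u^*u_*$ satisfies $\alpha(x_1-x_2)=n(x_1-x_2)$. If $X'$ is rational, then $\alpha=0$, which contradicts $n<N$. Otherwise, the Riemann--Hurwitz formula gives $2g-2\geq 2(n-1)$, so $n\leq g$. We have $\alpha^\dagger=\alpha$ and $\alpha^2=n\alpha$, so $\Tr(\alpha\alpha^\dagger)\leq 2gn^2\leq 2g^3$. Also $\alpha\neq n$, because $X'$ has genus less than $g$. This contradicts the choice of $(x_1,x_2)$.
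\end{proof}

\subsection{Non-vanishing of the residues}\label{Sspan}

\begin{proposition}\label{Pspan}
Let $\pi:Y\to X$ be a connected unramified double cover. Choose $x_1,x_2,F$ as in Lemma \ref{Lchoice} with $N_0=\max(8g,J(4g))$, and let $y_i\in\pi^{-1}(x_i)$. Then each of the two sequences of linear forms
\begin{equation}\label{Eab}
a_n(\xi)=\Res_{y_1}(F^{-n}\xi),\qquad b_n(\xi)=\Res_{y_2}(F^{n}\xi)\qquad(n\geq 1)
\end{equation}
spans the dual of the space of Prym differentials.
\end{proposition}

\begin{proof}
The hypotheses are unchanged when $(x_1,x_2,F)$ is replaced by $(x_2,x_1,1/F)$, so it suffices to treat the $a_n$. Suppose that a Prym differential $\xi\neq 0$ satisfies $a_n(\xi)=0$ for all $n\geq 1$.

Write $\xi=h\,dF/F$ with $h\in k(Y)$. Then $\sigma h=-h$, so $h^2$ is a non-constant function on $X$. The differential $dF/F$ has $2g$ or $2g-2$ zeros on $X$, counted with multiplicity, so $h^2$ has degree at most $4g<N$. Thus $h^2\notin k(F)$. By Lemma \ref{Lchoice}(1), $k(X)=k(F,h^2)$ and $k(Y)=k(F,h)$.

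The completion of $k(Y)$ at $y_1$ equals that of $k(X)$ at $x_1$. It is a separable extension of $k((F))$ of degree $N$. Let $h_1,\dots,h_N$ be the images of $h$ under its $N$ embeddings into a separable closure of $k((F))$. Then the $h_i^2$ are the $N$ conjugates of $h^2$ over $k(F)$, and the $\pm h_i$ are the $2N$ conjugates of $h$. Residues commute with traces, so $\Res_{y_1}(F^{-n}\xi)$ is the coefficient of $F^n$ in $h_1+\dots+h_N$. This residue vanishes for $n\geq 1$ by assumption, and for $n\leq 0$ because $\xi$ is regular. Hence
\begin{equation}\label{Erelation}
h_1+\dots+h_N=0.
\end{equation}

Let $G$ be the Galois group of $k(F,h_1,\dots,h_N)$ over $k(F)$. It acts on the $h_i$ by signed permutations, and its image in $S_N$ is primitive by Lemma \ref{Lchoice}(1). Let $T\subset G$ be the union of all inertia groups over points of $\mathbb{P}^1\setminus\{0,\infty\}$. Write $e_x$ for the ramification index of $F$ at $x\in X$. Since $\pi$ is unramified, an inertia element over $c\neq 0,\infty$ fixes all but at most
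\[\sum_{F(x)=c,\ e_x>1}e_x\ \leq\ 2\sum_{F(x)=c}\ord_x(dF/F)\ \leq\ 4g\]
of the $h_i$. By Lemma \ref{Lchoice}(2), the zeros of $dF/F$ lie over $\mathbb{P}^1\setminus\{0,\infty\}$. There is at least one zero, so some element of $T$ has non-trivial image in $S_N$. By Theorem \ref{TJordan}, the image of $G$ contains $A_N$.

\smallskip
\noindent\textbf{Claim:} Some $\tau\in T$ does not preserve the set $\Sigma=\{h_1,\dots,h_N\}$.

\smallskip
\noindent\textbf{Proof of claim:}
Otherwise the normal subgroup $H$ generated by $T$ preserves $\Sigma$. Its image in $S_N$ is a non-trivial normal subgroup of a primitive group, hence transitive. So the orbits of $H$ on the conjugates of $h$ are $\Sigma$ and $-\Sigma$, and $G$ permutes these two orbits transitively. The stabilizer of $\Sigma$ therefore has index $2$. It contains $T$. It also contains the image of the Galois group of $k((F))$, which is an inertia group over $0$. Thus it defines a connected unramified double cover of the affine line. This is impossible since $p$ is odd.

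\smallskip
Apply $\tau$ to \eqref{Erelation} and subtract. This gives $\sum_{i\in I}h_i=0$ for a set $I$ with $1\leq\#I\leq 4g$. Let $s\leq 4g$ be the smallest size of a $k$-linearly dependent subset of $\Sigma$. Since $A_N$ is transitive on subsets of size $s$, every $s$ elements of $\Sigma$ are dependent. Every $s-1$ elements are independent, so they have the same span as $\Sigma$. But $\tau$ is $k$-linear and fixes at least $N-4g\geq s$ elements of $\Sigma$. So $\tau$ fixes every $h_i$, which contradicts its choice.
\end{proof}

\subsection{Integrality of the residues}

\begin{lemma}\label{Lintegral}
Let $R$ be a complete discrete valuation ring with fraction field $K$ and algebraically closed residue field of odd characteristic. Let $\cY$ be a stable curve over $R$ with smooth generic fiber $Y$ and special fiber of compact type. Let $\sigma$ be an involution of $\cY/R$ acting freely on $Y$.
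\begin{enumerate}
\item The involution acts freely on the special fiber and preserves exactly one of its components, say $Y_0$.
\item Let $y\in Y(K)$ and let $\eta$ be a rational differential on $Y$ with no poles outside $\{y,\sigma y\}$. If $\eta$, viewed as a rational section of $\omega_{\cY/R}$, has no pole along $Y_0$, then $\Res_y\eta\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $2$ is invertible, the action can be linearized at a fixed point. At a smooth fixed point it has the form $z\mapsto\pm z$ on $R[[z]]$. At a node whose branches are exchanged, it has the form $z\leftrightarrow w$ on $R[[z,w]]/(zw-a)$. In both cases the fixed locus meets the generic fiber, so neither case occurs.

Thus every fixed point is a node whose branches are preserved. If there were such nodes, the corresponding edges would form a non-empty subgraph of the dual tree. A leaf of this subgraph would be a smooth curve on which $\sigma$ acts with exactly one fixed point, contrary to the Riemann--Hurwitz formula. So the action is free. Finally, an involution of a finite tree which maps no edge to itself fixes exactly one vertex.

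(2) Let $\cY'$ be the minimal regular model. The dual graph of its special fiber is again a tree. For $q\in Y_0$, let $T_q$ be the connected subcurve attached to $Y_0$ at $q$, or the point $q$ if nothing is attached there. The sets $T_q$ are pairwise disjoint and cover the special fiber. If the section $y$ meets $T_q$, then $\sigma y$ meets $T_{\sigma q}$, and $\sigma q\neq q$ by (1).

The polar divisor of $\eta$ on $\cY'$ does not contain $Y_0$. It is therefore a sum $D_1+D_2$ of effective divisors with disjoint supports, where $D_1$ is supported on $y\cup T_q$. The polar part of $\eta$ along $D_1$ is a global section of $\omega_{\cY'/R}(D_1)/\omega_{\cY'/R}$. Its coboundary lies in $H^1(\cY',\omega_{\cY'/R})$, which the trace map identifies with $R$. Restriction to the generic fiber shows that this element is $\pm\Res_y\eta$.
\end{proof}

\section{Results for arbitrary $g$ and $p$}

We now combine Sections 3 and 4 to bound the dimension of an arbitrary family of covers, and then apply the bound to the $p$-rank strata.

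\subsection{The bound in terms of the toric rank}

\begin{proof}[Proof of Theorem \ref{Ttoric}]
We first reduce to $k=\Fpbar$ with $p$ odd. Spread out $Z$, and the closure of its image in $\overline{\cM}_{2g-1}$, over a finitely generated $\mathbb{Z}[1/2]$-subalgebra of the ground field. The locus of toric rank greater than $\rho(Z)$ in this closure is proper over the base and misses the generic fiber. So over a general closed point of the base there is a subvariety $Z'$ of $\cR_g$ with $\dim Z'=\dim Z$ and $\rho(Z')\leq\rho(Z)$.

Assume then that $k=\Fpbar$. Replace $Z$ by a variety, quasi-finite and dominant over it, that carries a family of covers $\pi:\cY\to\cX$.

\smallskip
\noindent\textbf{Step 1: a torsion locus.}
Pick a closed point $z\in Z$, and choose $y_1,y_2,N,F$ for the fiber over $z$ as in Proposition \ref{Pspan}. The variety $\cY\times_Z\cY$ has dimension $\dim Z+2$. Consider the locus in it where the images $x_1,x_2\in\cX$ of the two points are distinct and $N(x_1-x_2)=0$ in the relative Jacobian. Let $W$ be a component of this locus through $(z,y_1,y_2)$. The zero section of the Jacobian is locally cut out by $g$ equations, so
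\begin{equation}\label{EW}
m:=\dim W\geq\dim Z+2-g.
\end{equation}
Since $g\geq 2$, the difference map $X\times X\to\Jac(X)$ is quasi-finite away from the diagonal. So $W\to Z$ is quasi-finite. By Torelli's theorem, so is the map $W\to\cA_g$ given by $\Jac(X)$.

After shrinking $W$ around the chosen point, $F$ extends to a rational function on $\cX_W$ with divisor $N(x_1-x_2)$. The formulas \eqref{Eab} then define sections $a_n,b_n$ of $(\mathbb{E}')^\vee$ over $W$. By Proposition \ref{Pspan}, there are positive integers $n_1,\dots,n_{g-1}$ and $n'_1,\dots,n'_{g-1}$ such that
\[a=a_{n_1}\wedge\dots\wedge a_{n_{g-1}}\qquad\text{and}\qquad b=b_{n'_1}\wedge\dots\wedge b_{n'_{g-1}}\]
are non-zero at the chosen point. Put $\alpha=\sum n_i$ and $\beta=\sum n'_i$. Then
\[s=a^{\otimes\beta}\otimes b^{\otimes\alpha}\]
is a non-zero section of $(\lambda')^{-\alpha-\beta}$ over $W$. Multiplying $F$ by a scalar $c$ multiplies $a$ by $c^{-\alpha}$ and $b$ by $c^{\beta}$, so it does not change $s$.

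\smallskip
\noindent\textbf{Step 2: extension of $s$.}
Choose a normal projective variety $S$, with $k(S)$ finite over $k(W)$, over which the generic curve $Y$ extends to a stable curve $\cY_S$. The involution $\sigma$ extends too, because the automorphism scheme of $\cY_S$ is finite over $S$. Every fiber of $\cY_S$ has toric rank at most $\rho(Z)$.

Let $S^0\subset S$ be the open set where the fiber has compact type. By Lemma \ref{Lintegral}(1), $\sigma$ acts freely over $S^0$, and the quotient is a family of stable curves of genus $g$ and compact type. Hence $\lambda$ and $\lambda'$ are defined on $S^0$, and $s$ is a rational section of $(\lambda')^{-\alpha-\beta}$ there.

We show that $s$ is regular on $S^0$. Take a prime divisor of $S^0$, and a complete discrete valuation ring $R$ with algebraically closed residue field that dominates its local ring. Let $Y_0$ be the component given by Lemma \ref{Lintegral}(1). The special fiber is reduced, so we can multiply $F$ by a scalar in the fraction field of $R$ to arrange that $\ord_{Y_0}F=0$. This does not change $s$.

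Let $\xi$ be a section of $\mathbb{E}'$ over $R$. Then $F^{-n}\xi$ has no pole along $Y_0$, and its poles on the generic fiber lie in $\{y_1,\sigma y_1\}$. By Lemma \ref{Lintegral}(2), $a_n(\xi)\in R$. In the same way $b_n(\xi)\in R$. Thus $s$ has no pole along the divisor. Since $S^0$ is normal, $s$ is regular.

\smallskip
\noindent\textbf{Step 3: regular functions.}
By Step 2 and Proposition \ref{Plambda}, the bundle $\lambda^{-e}$ has a non-zero section $s'$ on $S^0$ for all sufficiently divisible $e>0$. The map $S^0\to\cA_g$ is generically finite onto its image, and $\lambda$ is the pullback of an ample bundle. So for suitable $e$ there are sections $\phi_0,\dots,\phi_m$ of $\lambda^e$ on $S^0$ such that $\phi_1/\phi_0,\dots,\phi_m/\phi_0$ are algebraically independent. The products $s'\phi_i$ are regular functions on $S^0$ with the same ratios. Hence $\cO(S^0)$ has transcendence degree $m$.

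By Proposition \ref{Pdeep}, some fiber of $\cY_S$ has toric rank at least $m$. So $m\leq\rho(Z)$, and \eqref{EW} gives $\dim Z\leq g-2+\rho(Z)$.
\end{proof}

\subsection{The dimension of the strata}
Let $k$ again be any algebraically closed field of odd characteristic $p$. Let $V_g^{(f,f')}\subset\cR_g$ be the closed locus where $X$ has $p$-rank at most $f$ and $P_\pi$ has $p$-rank at most $f'$.

\begin{corollary}\label{Cpure}
Let $g\geq 2$, $0\leq f\leq g$ and $0\leq f'\leq g-1$. Let $Z$ be a component of $V_g^{(f,f')}$. Then the generic point of $Z$ lies in $\cR_g^{(f,f')}$, and
\[\dim Z=g-2+f+f',\qquad \rho(Z)=f+f'.\]
\end{corollary}

\begin{proof}
Consider the morphism $\cR_g\to\cA_g\times\cA_{g-1}$ given by $\Jac(X)$ and $P_\pi$. Its target is smooth. By Section \ref{Sprank}, $V_g^{(f,f')}$ is the preimage of a closed subset of pure codimension $(g-f)+(g-1-f')$. Since $\dim\cR_g=3g-3$, this gives $\dim Z\geq g-2+f+f'$.

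Let $f_1\leq f$ and $f_1'\leq f'$ be the $p$-ranks at the generic point of $Z$. The generic curve $Y$ has $p$-rank $f_1+f_1'$, because $\Jac(Y)$ is isogenous to $\Jac(X)\times P_\pi$. Each of its stable specializations has $p$-rank, and hence toric rank, at most $f_1+f_1'$. By Theorem \ref{Ttoric},
\[g-2+f+f'\leq\dim Z\leq g-2+\rho(Z)\leq g-2+f_1+f_1'\leq g-2+f+f'.\]
So equality holds throughout.
\end{proof}

\subsection{Final result}
The existence statement uses the following consequence of a proposition of Oort. His proof attaches a supersingular elliptic tail to a cover of genus $g-1$, and uses the fact that the Torelli map forgets the point of attachment.

\begin{proposition}[{Oort \cite[Proposition 4.3]{FvdG}}]\label{POort}
Let $g\geq 3$. If $\cR_{g-1}^{(0,0)}$ is non-empty and has no component of dimension greater than $g-3$, then $\cR_g^{(0,0)}$ is non-empty.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Tmain}]
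The stratum $\cR_g^{(f,f')}$ is open in $V_g^{(f,f')}$. By Corollary \ref{Cpure}, it is dense there and pure of dimension $g-2+f+f'$. This proves (1) and (2).

For $g=2$, part (3) is \cite[Proposition 6.1]{OP} together with \cite[Example 7.1]{FvdG}. In particular, $\cR_2^{(0,0)}$ is non-empty for $p\geq 5$. For $p=3$, the stratum $\cR_3^{(0,0)}$ is non-empty by \cite[Example 5.5]{FvdG}: it contains the cover of
\[y^2=(x^3+x+1)(x^4+x-1)\]
obtained by adjoining a square root of $x^4+x-1$. By part (1), the dimension hypothesis of Proposition \ref{POort} always holds. Induction on $g$ shows that $\cR_g^{(0,0)}$ is non-empty for all $g\geq 3$ and all odd $p$. By part (2), it lies in the closure of $\cR_g^{(f,f')}$, so that stratum is non-empty as well.
\end{proof}

\begin{remark}\label{Rsharp}
Let $g\geq 3$ and $0\leq\rho\leq 2g-1$. Write $\rho=f+f'$ with $0\leq f\leq g$ and $0\leq f'\leq g-1$. By Theorem \ref{Tmain} and Corollary \ref{Cpure}, the stratum $\cR_g^{(f,f')}$ is non-empty and each of its components $Z$ has $\rho(Z)=\rho$ and $\dim Z=g-2+\rho$. So Theorem \ref{Ttoric} is sharp for every $\rho$ in every odd characteristic.
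\end{remark}

\end{document}
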